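\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IG}{\mathbf{G}}
\newcommand{\IH}{\mathbf{H}}
\newcommand{\Ih}{\mathbf{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Topological recursion in all genera]{Topological recursion in all genera for the\\ symplectic field theory of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

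\begin{document}

\begin{abstract}
Gravitational descendants turn symplectic field theory (SFT) into a source of commuting Hamiltonians, which for circle bundles quantize the integrable hierarchies of Gromov-Witten theory. Fabert and Rossi raised the question of whether descendants can be recovered from primary invariants, and answered it for holomorphic cylinders. We prove topological recursion relations for every circle bundle over every smooth projective variety, in all genera and for any number of punctures and descendants. Unlike the relations of Gromov-Witten theory, they remove the cotangent line classes completely. It follows that the primary potential of one circle bundle determines all of its descendant Hamiltonians, those of every other circle bundle over the same base, and the descendant Gromov-Witten theory of the base in all genera. Curves with a single positive puncture suffice.
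\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic field theory of Eliashberg, Givental and Hofer \cite{EGH} organizes counts of punctured holomorphic curves in $\IR\times V$ into an element of a Weyl algebra. Eliashberg \cite{E} observed that, once gravitational descendants are included, this element produces infinitely many commuting quantum Hamiltonians. When $V$ is a circle bundle over a symplectic manifold $X$, their classical limits are governed by the rational Gromov-Witten theory of $X$.

Fabert and Rossi \cite{FR} single out two questions about these Hamiltonians. Can they be computed from the primary invariants, which involve no descendants? Do they form an integrable system? They answer the first question for cylindrical contact homology, that is, in genus zero and with two punctures. They also find that the recursion naturally takes place in a non-equivariant theory, where a marked point is used to break the circle symmetry.

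Gromov-Witten theory suggests that such a result should be special to low genus. In genus zero and one a single cotangent line class $\psi$ can be traded for boundary terms. In genus $g$ this is possible for monomials of degree at least $g$ \cite{I,FP}. For $g\geq2$ the monomials of smaller degree remain, and the axioms of a cohomological field theory do not express them through primary invariants.

In this paper we show that this obstruction disappears in the SFT of circle bundles. The multiplicities of the Reeb orbits at the punctures carry the information which primary Gromov-Witten invariants lack.

\begin{theorem}\label{intro}
Let $L$ be a line bundle over a smooth projective variety $X$, with unit circle bundle $V$. Together with the cohomology ring and the Chern classes of $X$ and $L$, the primary potential of $V$ effectively determines
\begin{itemize}
\item[(i)] all descendant Gromov-Witten invariants of $X$, in all genera;
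\item[(ii)] all descendant SFT Hamiltonians of $V$, and of every other such circle bundle over $X$, in all genera.
\end{itemize}
The only primary invariants used count curves with one positive puncture whose negative punctures, in genus $g$, have multiplicity at most $2g+1$.
\end{theorem}

No positivity or semisimplicity is assumed, and $X$ may have odd cohomology. Ample bundles give contact manifolds, and the trivial bundle gives the Floer case of \cite{FR}. The theorem follows from recursion relations for all monomials in the $\psi$-classes, stated in Theorem \ref{main}.

Several earlier results are close to ours. For the trivial bundle, Buryak and Rossi \cite{BR1,BR2} obtain the Hamiltonians with one descendant from the primary potential. Their recursion rests on the formulas of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ}, which also suggest another route to Theorem \ref{intro} for that bundle. For general $L$, the rubber calculus of Maulik and Pandharipande \cite{MP} and the formula of Janda, Pandharipande, Pixton and Zvonkine \cite{JPPZ} compute the invariants of $V$ from the descendant invariants of $X$. We invert this passage, starting from primary invariants only. The idea of obtaining recursion relations from coefficients of Pixton's formula is due to Clader, Grushevsky, Janda, Wang and Zakharov \cite{CGJZ,CJWZ}, who use it in degree at least $g$. Costello \cite{C} gives a reconstruction of a different kind, from the genus zero theory of symmetric products.

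Our result falls short of a solution for general contact manifolds. We treat circle bundles only, and we use the algebraic model of their SFT, so no transversality hypothesis enters. As in \cite{FR}, the primary data are in general of non-equivariant type; Corollary \ref{equiv} gives cases where the ordinary primary Hamiltonians suffice. We do not decide whether the primary Gromov-Witten invariants of $X$ alone determine its descendants.

Section two fixes the model and states the two results that we quote. Section three explains what goes wrong in Gromov-Witten theory, and section four contains the recursion relations and their proof. In section five we deduce Theorem \ref{intro}. We end with an elementary example in which the integrability question has a negative answer.

\section{Symplectic field theory of circle bundles}

\subsection{Gromov-Witten invariants}
Let $X$ be a smooth connected complex projective variety. Cohomology has rational coefficients, and signs from odd classes follow the Koszul rule. Fix an ample class $H$. On the space $\CM_{g,n,\beta}$ of stable maps to $X$ we have the invariants
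\[
\la\tau_{k_1}(\alpha_1)\cdots\tau_{k_n}(\alpha_n)\ra_{g,\beta}
=\int_{[\CM_{g,n,\beta}]^{\vir}}\prod_{i=1}^n\psi_i^{k_i}\ev_i^*\alpha_i .
\]
We call $(g,\beta)$ the \emph{type} and $k_1+\dots+k_n$ the \emph{level} of such an invariant. A type $(g',\beta')$ is \emph{smaller} than $(g,\beta)$ if $H\cdot\beta'<H\cdot\beta$, or if $\beta'=\beta$ and $g'<g$.

We use the standard properties of the virtual class \cite{Be}. It splits along boundary strata, and it is compatible with the map $\pi:\CM_{g,n+1,\beta}\to\CM_{g,n,\beta}$, which is the universal curve. In particular, for $\beta\neq0$ we have the divisor equation
\begin{equation}\label{divisor}
\Bigl\la\tau_0(H)\prod_i\tau_{k_i}(\alpha_i)\Bigr\ra_{g,\beta}
=(H\cdot\beta)\Bigl\la\prod_i\tau_{k_i}(\alpha_i)\Bigr\ra_{g,\beta}
+\text{invariants of smaller level}.
\end{equation}
For $\beta=0$ the virtual class is the Euler class of $\mathbb{E}^\vee\boxtimes TX$ on $\CM_{g,n}\times X$, where $\mathbb{E}$ is the Hodge bundle. Hence invariants of degree zero are determined by the cohomology ring and the Chern classes of $X$.

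\subsection{Hamiltonians with gravitational descendants}
Let $L$ be a line bundle on $X$ and $\rho:V\to X$ its unit circle bundle. Then $\IR\times V$ is the complement of the zero section of $L$. A holomorphic curve in it is a map $f:C\to X$ together with a meromorphic section of $f^*L$, whose zeros and poles are the punctures.

Put $\ell=\int_\beta c_1(L)$, and let $a=(a_1,\dots,a_n)\in\IZ^n$ satisfy $\sum a_i=\ell$. We regard the $i$-th point as a positive puncture if $a_i>0$, as a negative puncture if $a_i<0$, and as an additional marked point if $a_i=0$. The multiplicity of a puncture is $|a_i|$. Curves with these orders, taken modulo $\mathbb{C}^*$, are compactified by the space of stable maps to the rubber of $\mathbb{P}(L\oplus\mathcal{O})$. The push-forward of its virtual class to $\CM_{g,n,\beta}$ is the double ramification cycle $\DR_{g,\beta}(a)$ of \cite{JPPZ}, which has virtual codimension $g$. We write
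\[
\la\tau_{k_1}(\alpha_1)\cdots\tau_{k_n}(\alpha_n)\ra^{a}_{g,\beta}
=\int_{\DR_{g,\beta}(a)}\prod_{i=1}^n\psi_i^{k_i}\ev_i^*\alpha_i ,
\]
and we abbreviate $\tau_0(\alpha)$ to $\alpha$.

Choose a basis $\theta_\mu$ of $H^*(X)$ and formal variables $t^{\mu,k}$ and $p^\mu_a$, for $k\geq0$ and $a\neq0$. With $t=\sum t^{\mu,k}\tau_k(\theta_\mu)$ and $p_a=\sum p_a^\mu\theta_\mu$, set
\[
\IG=\sum_{g,\beta,r,s}\frac{\hbar^{g-1}z^\beta}{r!\,s!}\sum_{a_1,\dots,a_s\neq0}
\la\,\underbrace{t,\dots,t}_{r},p_{a_1},\dots,p_{a_s}\ra_{g,\beta}^{(0,\dots,0,a_1,\dots,a_s)} .
\]
The \emph{descendant Hamiltonian} $\IH_{\theta,k}$ of a class $\theta\in H^*(V)$ is the derivative of $\IG$ in the direction $\tau_k(\rho_*\theta)$, where $\rho_*$ is integration over the fibre. This is the algebraic form of the Morse-Bott SFT of $V$, see \cite{EGH,K,BR2}, and we take it as the definition.

The \emph{primary potential} of $V$ is $\IG^0=\IG|_{t=0}$. Its coefficients involve neither descendants nor additional marked points. They count curves modulo the rotation of the fibres. Fixing this rotation by a marked point is the counterpart of the constrained marked points in \cite{FR}.

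\subsection{Pixton's formula}
On $\CM_{g,n,\beta}$ consider the classes
\[
\xi_i=\ev_i^*c_1(L),\qquad \eta=\pi_*(\xi_{n+1}^2).
\]
Boundary strata are indexed by stable graphs $\Gamma$ whose vertices $v$ carry a genus $g_v$ and a class $\beta_v$. Let $j_\Gamma$ be the gluing map. A \emph{weighting modulo $r$} of $\Gamma$ assigns numbers $w(h)\in\{0,\dots,r-1\}$ to the half-edges, subject to three congruences modulo $r$: the $i$-th leg has weight $a_i$, the two weights of an edge add up to $0$, and the weights at $v$ add up to $\int_{\beta_v}c_1(L)$. Consider the codimension $d$ part of
\begin{multline}\label{pixton}
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,j_{\Gamma*}\Biggl[\prod_{i}e^{\frac12a_i^2\psi_i+a_i\xi_i}\prod_v e^{-\frac12\eta_v}\\
\times\prod_{(h,h')}\frac{1-e^{-\frac12w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Biggr],
\end{multline}
where the last product runs over the edges and each term is capped with the virtual class of its stratum. For large $r$ this is a polynomial in $r$ \cite{JPPZ}. We denote its constant term by $P^d_{g,\beta}(a)$.

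\begin{theorem}[Janda-Pandharipande-Pixton-Zvonkine \cite{JPPZ}, Bae \cite{B}]\label{quoted}
For all $a\in\IZ^n$ with $\sum a_i=\ell$ we have
\[
P^g_{g,\beta}(a)=\DR_{g,\beta}(a),\qquad P^d_{g,\beta}(a)=0\quad\text{for }d>g .
\]
\end{theorem}

The first identity is the main theorem of \cite{JPPZ}. The second is proved in \cite{B}, and in a universal form in \cite{BHPSS}. Note that the theorem says nothing about $d<g$.

\section{Topological recursion in Gromov-Witten theory}

The recursion relations of Gromov-Witten theory come from relations in the tautological ring of $\CM_{g,n}$, so they hold in every cohomological field theory. The following standard deformation shows that relations of this kind cannot remove all descendants.

\begin{example}
Over the ring $\IQ[s]/(s^2)$, the classes $\Omega_{g,n}=1+s\ch_5(\mathbb{E})$ form a cohomological field theory of rank one with unit. The class $\ch_5(\mathbb{E})$ vanishes for $g\leq1$. For $g\geq2$ it is pulled back from $\CM_g$, whose dimension $3g-3$ is never $5$. Thus $\Omega$ has the same primary invariants as the trivial theory, in every genus. But in genus three $\ch_5(\mathbb{E})$ is a non-zero multiple of $\lambda_2\lambda_3$, and $\int_{\CM_{3,1}}\psi_1^2\lambda_2\lambda_3\neq0$ by \cite{GP}. So the descendant invariants of the two theories differ.
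\end{example}

The invariant which is missed here has level smaller than the genus. This is the range in which we will use punctures.

\section{Topological recursion in all genera}

\subsection{The recursion relations}
Throughout this section we fix a type $(g,\beta)$ with $\beta\neq0$. For $n\geq1$, classes $\alpha_1,\dots,\alpha_n\in H^*(X)$ and $d\geq0$, we collect the invariants of level $d$ in the polynomial
\[
T_d(a)=\sum_{k_1+\dots+k_n=d}\ \prod_{i=1}^n\frac{a_i^{2k_i}}{2^{k_i}k_i!}\;
\la\tau_{k_1}(\alpha_1)\cdots\tau_{k_n}(\alpha_n)\ra_{g,\beta}.
\]

We write $A\equiv_dB$ if $A-B$ is a finite linear combination of
\begin{itemize}
\item[(a)] products of Gromov-Witten invariants of types smaller than $(g,\beta)$, and
\item[(b)] Gromov-Witten invariants of type $(g,\beta)$ and level smaller than $d$,
\end{itemize}
given by a universal rule. By this we mean that the insertions are products of the $\alpha_i$, of $c_1(L)$ and of K\"unneth components of the diagonal, and that the coefficients are computed from the discrete data (genera, levels, multiplicities and degrees of $L$). The proof below supplies the rule.

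For $g\geq1$ let $c_1,\dots,c_{2g+1}$ be the unique rational numbers with
\[
\sum_{b=1}^{2g+1}c_b\,b^j=\begin{cases}1,&j=2,\\0,&0\leq j\leq2g,\ j\neq2.\end{cases}
\]
If $f(x)$ is a polynomial of degree at most $2g$, then $\sum_bc_bf(-b)$ is its coefficient of $x^2$.

\begin{theorem}[Main Theorem]\label{main}
For every $a\in\IZ^n$ with $\sum a_i=\ell$ the following \emph{topological recursion relations} hold. If $d>g$, then $T_d(a)\equiv_d0$. If $d\leq g$ and $e=g-d$, then
\[
T_d(a)\ \equiv_d\ \frac1{e!}\sum_{b_1,\dots,b_e=1}^{2g+1}c_{b_1}\cdots c_{b_e}\,
\la\alpha_1,\dots,\alpha_n,\underbrace{1,\dots,1}_{e}\ra^{a(b)}_{g,\beta},
\]
where
\[
a(b)=(a_1+b_1+\dots+b_e,\ a_2,\dots,a_n,\ -b_1,\dots,-b_e).
\]
\end{theorem}

The right-hand side contains no descendants. Each degree by which the level falls short of the genus costs one additional negative puncture.

\subsection{Rational tails}
For $S\subset\{1,\dots,n\}$ with $|S|\geq2$, let $\delta_S$ be the class of the boundary divisor on which the points of $S$ lie on a tail of genus zero and curve class zero. Put $a_S=\sum_{i\in S}a_i$ and
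\[
\Theta(a)=\sum_{i=1}^n\Bigl(\tfrac12a_i^2\psi_i+a_i\xi_i\Bigr)-\tfrac12\eta-\tfrac12\sum_{|S|\geq2}a_S^2\,\delta_S .
\]
We will work with the numbers
\[
R_d(a;\alpha_1,\dots,\alpha_n)=\int_{[\CM_{g,n,\beta}]^{\vir}}\frac{\Theta(a)^d}{d!}\prod_i\ev_i^*\alpha_i .
\]
They are polynomials in $a$ of degree at most $2d$. Since $\beta\neq0$, we have $\delta_S\delta_{S'}=0$ unless $S$ and $S'$ are nested or disjoint.

\begin{lemma}\label{level}
Let $m$ be a monomial of degree $d$ in the classes $\psi_i,\xi_i,\eta,\delta_S$. Then the integral of $m\prod\ev_i^*\alpha_i$ is a universal linear combination of invariants of type $(g,\beta)$ and level at most $d$. If $m$ is not a monomial in the $\psi_i$ alone, only levels smaller than $d$ occur. In particular,
\[
R_d(a;\alpha_1,\dots,\alpha_n)\equiv_dT_d(a).
\]
\end{lemma}

\begin{proof}
We use induction on $d$, for all $n$ at once. There is nothing to prove for a monomial in the $\psi_i$. Otherwise it suffices to rewrite the integral in terms of monomials of degree at most $d-1$.

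A factor $\xi_i$ is absorbed into $\alpha_i$.

If $m=\eta m'$, the projection formula gives an integral of $\pi^*m'$ over $\CM_{g,n+1,\beta}$, with $c_1(L)^2$ inserted at the new point $y$. We have
\begin{equation}\label{pullback}
\pi^*\psi_i=\psi_i-\delta_{\{i,y\}},\quad \pi^*\delta_S=\delta_S+\delta_{S\cup\{y\}},\quad \pi^*\xi_i=\xi_i,\quad\pi^*\eta=\eta .
\end{equation}
So $\pi^*m'$ is a polynomial of degree $d-1$ in classes of the same kind.

If $m=\delta_Sm'$, we integrate $m'$ over $\CM_{g,n-|S|+1,\beta}\times\CM_{0,|S|+1}$, with $\prod_{i\in S}\alpha_i$ inserted at the node. Each factor of $m'$ restricts to a combination of classes of the same kind on the first space and of divisor classes on the second. For instance, $\delta_S$ restricts to minus the sum of the two $\psi$-classes at the node. Integrating over the second space leaves monomials of degree at most $d-1$.

For the last assertion, observe that the terms of $\Theta(a)^d/d!$ which contain only $\psi$-classes integrate to $T_d(a)$.
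\end{proof}

\begin{lemma}\label{tails}
For all $d\geq0$, the difference
\[
\int_{P^d_{g,\beta}(a)}\prod_i\ev_i^*\alpha_i\ -\ R_d(a;\alpha_1,\dots,\alpha_n)
\]
is a universal linear combination of products of invariants of types smaller than $(g,\beta)$.
\end{lemma}

\begin{proof}
Suppose first that a graph $\Gamma$ in \eqref{pixton} has a vertex of type $(g,\beta)$. Then $\Gamma$ is a tree whose other vertices have genus zero and class zero. It has no automorphisms and exactly one weighting. If an edge cuts off the legs in $S$, then the constant term in $r$ of $w(h)w(h')$ is $-a_S^2$.

On the other hand, let $\psi,\psi'$ be the classes at the node of $\delta_S$. The self-intersection formula gives
\[
e^{-\frac12a_S^2\delta_S}=1+\delta_S\,\frac{1-e^{\frac12a_S^2(\psi+\psi')}}{\psi+\psi'} .
\]
Non-zero products of distinct divisors $\delta_S$ correspond exactly to the trees just described. On such a stratum $\eta$ restricts to $\sum_v\eta_v$. Hence these trees together contribute $e^{\Theta(a)}$ to \eqref{pixton}.

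In every other graph all vertices have smaller type. By the splitting property, its contribution is a sum of products of integrals over the vertices. If $\beta_v\neq0$, Lemma \ref{level} turns the integral at $v$ into invariants of type $(g_v,\beta_v)$. If $\beta_v=0$, then $\eta_v=0$ and the integral is already such an invariant.
\end{proof}

\subsection{Forgetting a puncture}
The next lemma gives access to codimensions smaller than $g$. On the moduli space of curves this identity is known. It is an infinitesimal form of the computation in \cite{BSSZ} of the push-forward of a double ramification cycle along the map forgetting $g$ points; see also \cite{P}. We prove the version with a target and a line bundle.

\begin{lemma}\label{forget}
Let $\sum a_i=\ell$ and $d\geq0$. The coefficient of $x^2$ in
\[
R_{d+1}(a_1-x,a_2,\dots,a_n,x;\ \alpha_1,\dots,\alpha_n,1)
\]
equals $(g-d)\,R_d(a;\alpha_1,\dots,\alpha_n)$.
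\end{lemma}

\begin{proof}
Call the new point $y$. For non-empty $S\subset\{1,\dots,n\}$ write $\delta_{Sy}$ for $\delta_{S\cup\{y\}}$. The divisor $\delta_{\{i\}y}$ is the $i$-th section of $\pi$, so it has degree one on the fibres. All other $\delta$-classes on $\CM_{g,n+1,\beta}$ have fibre degree zero. The classes $\psi_y$, $\psi_1$ and $\xi_y$ have fibre degrees $2g-2+n$, $1$ and $\ell$.

By \eqref{pullback}, $\Theta(a_1,\dots,a_n,0)=\pi^*\Theta(a)$. Therefore
\[
\Theta(a_1-x,a_2,\dots,a_n,x)=\pi^*\Theta(a)+xA+x^2B,
\]
where, with $S$ ranging over subsets of $\{1,\dots,n\}$,
\begin{align*}
A&=\xi_y-\xi_1-a_1\psi_1+\sum_{1\in S,\ |S|\geq2}a_S\delta_S-\sum_{1\notin S\neq\emptyset}a_S\delta_{Sy},\\
2B&=\psi_1+\psi_y-\sum_{1\in S,\ |S|\geq2}\delta_S-\sum_{1\notin S\neq\emptyset}\delta_{Sy}.
\end{align*}
The list of fibre degrees gives
\begin{equation}\label{B}
\pi_*B=\tfrac12\bigl(1+(2g-2+n)-(n-1)\bigr)=g .
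\end{equation}

To compute $\pi_*A^2$, we use \eqref{pullback} to write $A=E+\pi^*Y$ with
\[
E=\xi_y-\sum_{S\neq\emptyset}a_S\delta_{Sy},\qquad
Y=-\xi_1-a_1\psi_1+\sum_{1\in S,\ |S|\geq2}a_S\delta_S .
\]
Since $\pi_*E=\ell-\sum a_i=0$, we have $\pi_*A^2=\pi_*E^2$. The products occurring in $E^2$ push forward as follows.
\begin{itemize}
\item By definition, $\pi_*\xi_y^2=\eta$.
\item On $\delta_{Sy}$ the class $\xi_y$ agrees with $\xi_i$ for $i\in S$. So $\pi_*(\xi_y\delta_{Sy})$ equals $\xi_i$ if $S=\{i\}$, and vanishes if $|S|\geq2$.
\item For the sections, $\pi_*\delta_{\{i\}y}^2=-\psi_i$.
\item For $|S|\geq2$ we have $\delta_{Sy}^2=\delta_{Sy}(\pi^*\delta_S-\delta_S)$. The first term pushes forward to zero. The intersection of $\delta_{Sy}$ and $\delta_S$ is the locus where $y$ lies on a three-pointed component separating the tail $S$ from the rest. It maps isomorphically onto $\delta_S$, so $\pi_*\delta_{Sy}^2=-\delta_S$.
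\item For $S\subsetneq S'$ we have $\delta_{Sy}\delta_{S'}=0$, and hence $\delta_{Sy}\delta_{S'y}=\delta_{Sy}\,\pi^*\delta_{S'}$. This pushes forward to $\delta_{S'}$ if $|S|=1$, and to zero otherwise.
\item If $S$ and $S'$ are not nested, then $\delta_{Sy}\delta_{S'y}=0$.
\end{itemize}
Adding these contributions, we find
\begin{equation}\label{A}
\begin{split}
\pi_*A^2&=\eta-2\sum_ia_i\xi_i-\sum_ia_i^2\psi_i+\sum_{|S|\geq2}\Bigl(-a_S^2+2\sum_{i\in S}a_ia_S\Bigr)\delta_S\\
&=-2\,\Theta(a).
\end{split}
\end{equation}

Write $\Theta=\Theta(a)$. The coefficient of $x^2$ in $(\pi^*\Theta+xA+x^2B)^{d+1}/(d+1)!$ is
\[
\frac{\pi^*\Theta^d}{d!}\,B+\frac{\pi^*\Theta^{d-1}}{(d-1)!}\,\frac{A^2}{2},
\]
where the second term is absent for $d=0$. By \eqref{B} and \eqref{A} it pushes forward to $(g-d)\Theta^d/d!$. The classes $\ev_i^*\alpha_i$ and the virtual class are pulled back along $\pi$, so the lemma follows from the projection formula.
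\end{proof}

\subsection{Proof of the Main Theorem}
For $d>g$, Theorem \ref{quoted} and Lemma \ref{tails} give $R_d(a;\alpha_1,\dots,\alpha_n)\equiv_d0$. Lemma \ref{level} then gives $T_d(a)\equiv_d0$.

Now let $d\leq g$ and $e=g-d$. By Theorem \ref{quoted} and Lemma \ref{tails}, for each $b=(b_1,\dots,b_e)$ the numbers
\[
\la\alpha_1,\dots,\alpha_n,1,\dots,1\ra^{a(b)}_{g,\beta}
\qquad\text{and}\qquad
R_g(a(b);\alpha_1,\dots,\alpha_n,1,\dots,1)
\]
differ by products of invariants of smaller types. Multiply both by $c_{b_1}\cdots c_{b_e}$ and sum over $b$.

The second number is a polynomial of degree at most $2g$ in each $b_j$. Summing over $b_e$ therefore extracts its coefficient of $b_e^2$. By Lemma \ref{forget}, this removes the last point and replaces $R_g$ by $1\cdot R_{g-1}$. The sum over $b_{e-1}$ replaces $R_{g-1}$ by $2\cdot R_{g-2}$, and so on. After $e$ steps we obtain
\[
\sum_bc_{b_1}\cdots c_{b_e}\,R_g(a(b);\alpha_1,\dots,\alpha_n,1,\dots,1)=e!\,R_d(a;\alpha_1,\dots,\alpha_n).
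\]
This identity is exact. Thus the invariants of type $(g,\beta)$ and level larger than $d$, which occur in the individual summands, have cancelled. Finally, $R_d(a;\alpha_1,\dots,\alpha_n)\equiv_dT_d(a)$ by Lemma \ref{level}. \qed

\section{Applications}

\subsection{Reconstruction of descendants}
The recursion relations give $T_d$ only on the hyperplane $\sum a_i=\ell$. With enough points, no information is lost.

\begin{lemma}\label{hyperplane}
Let $T(a_1,\dots,a_n)$ be a homogeneous polynomial of degree $2d$ which is even in each variable. Assume that $\ell\neq0$ or $2^{n-1}>2d$. If $T$ vanishes on the hyperplane $\sum a_i=\ell$, then $T=0$.
\end{lemma}

\begin{proof}
If $\ell\neq0$, the cone over the hyperplane is dense, and $T$ vanishes on it. If $\ell=0$, then by evenness $T$ is divisible by the $2^{n-1}$ pairwise non-proportional linear forms $a_1\pm a_2\pm\dots\pm a_n$. Their number exceeds its degree.
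\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
We prove (i) by induction, first on $H\cdot\beta$, then on $g$, and then on the level $d$. Each step treats all numbers of marked points and all insertions. Invariants with $\beta=0$ are determined by the classical data, so let $\beta\neq0$. By the induction hypothesis, all terms suppressed by the symbol $\equiv_d$ are known.

Suppose first that $n$ is so large that $2^{n-1}>2d$ and $\ell+n-1>0$. Use $a_2,\dots,a_n$ as coordinates on the hyperplane $\sum a_i=\ell$. The restriction of $T_d$ is a polynomial of degree at most $2d$ in them. So it is determined by its values on the grid
\[
a_2,\dots,a_n\in\{-1,\dots,-(2d+1)\}.
\]
If $d>g$, these values are known by Theorem \ref{main}. If $d\leq g$, the theorem expresses them through known terms and the numbers $\la\alpha_1,\dots,\alpha_n,1,\dots,1\ra^{a(b)}_{g,\beta}$. The first entry of $a(b)$ is at least $\ell+n-1>0$, and all other entries lie between $-(2g+1)$ and $-1$. Hence these numbers are coefficients of $\IG^0$ of the kind named in the theorem. By Lemma \ref{hyperplane}, the restriction determines $T_d$. Its coefficients are non-zero multiples of the $n$-point invariants of level $d$.

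For smaller $n$, add insertions $\tau_0(H)$ until the previous step applies. Then remove them by \eqref{divisor}. This is possible because $H\cdot\beta>0$ and the invariants of smaller level are known. The induction is complete.

For (ii), let $L'$ be any line bundle on $X$. Apply the first identity of Theorem \ref{quoted} to $L'$, multiply by $\psi$-classes and evaluation classes, and integrate. By the splitting property and Lemma \ref{level}, every coefficient of the series $\IG$ of $L'$ is a universal expression in $c_1(L')$ and the descendant invariants of $X$. These are known by (i), and the Hamiltonians are derivatives of $\IG$.
\end{proof}

The last step also applies to $L$ itself, which gives the converse of (i).

\begin{corollary}
Given the classical data, each of the following determines the other two: the primary potential of any one circle bundle over $X$, its full descendant potential $\IG$, and the descendant Gromov-Witten theory of $X$ in all genera.
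\end{corollary}

\begin{example}
Let $L$ be ample, so that $V$ is a contact manifold and $\ell>0$. For $n=1$ and $d=g-1\geq0$, the Main Theorem reads
\[
\frac{\ell^{2g-2}}{2^{g-1}(g-1)!}\,\la\tau_{g-1}(\alpha)\ra_{g,\beta}\ \equiv_{g-1}\ \sum_{b=1}^{2g+1}c_b\,\la\alpha,1\ra_{g,\beta}^{(\ell+b,\,-b)} .
\]
The left-hand side is the first descendant below the range of the relations in \cite{I,FP}. It is computed by genus $g$ curves with one positive and one negative puncture.
\end{example}

\subsection{Equivariant primary Hamiltonians}
By the Gysin sequence, the image of $\rho_*$ is the kernel of multiplication by $c_1(L)$. In general, therefore, the Hamiltonians $\IH_{\theta,0}$ are only some of the derivatives of $\IG$. In the following cases a single one of them suffices.

\begin{corollary}\label{equiv}
Assume that $c_1(L)$ is torsion, as for $V=S^1\times X$, or that $X$ is a curve. Then there is a class $\theta\in H^3(V)$ such that the primary Hamiltonian $\IH_{\theta,0}|_{t=0}$ and the classical data determine all descendant Hamiltonians of $V$ and all descendant invariants of $X$.
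\end{corollary}

\begin{proof}
In both cases $H\cup c_1(L)=0$, so $H=\rho_*\theta$ for some $\theta\in H^3(V)$. For $\beta\neq0$ we have $\DR_{g,\beta}(a,0)=\pi^*\DR_{g,\beta}(a)$. Hence the $z^\beta$-coefficient of $\IH_{\theta,0}|_{t=0}$ is $H\cdot\beta$ times that of $\IG^0$. The proof of Theorem \ref{intro} uses only these coefficients.
\end{proof}

\subsection{Example: Integrability for hyperbolic manifolds}
We finally turn to the second question of \cite{FR}, which is posed there for the Poisson subalgebra generated by monomials $p^{\Gamma^+}q^{\Gamma^-}$ with $[\Gamma^+]=[\Gamma^-]$ in $H_1(V)$. An index count shows that the Hamiltonians need not be complete, in the sense of generating their own centralizer. This subsection is independent of the previous ones. It uses the analytic framework of \cite{EGH,FR}, with the transversality assumed there. We set $t=0$ after differentiating, and we set $z=1$.

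\begin{proposition}
Let $V$ be the unit cotangent bundle of a closed oriented hyperbolic manifold of dimension $m\geq5$. Then the differential of rational SFT vanishes, and $\Ih_{\theta,k}=0$ unless $k=0$ and $\deg\theta=1$. The Hamiltonians $\Ih_{\theta,k}$ are not complete, even in the above subalgebra.
\end{proposition}

\begin{proof}
All closed Reeb orbits are nondegenerate, non-contractible and good. Their Conley-Zehnder index with respect to the vertical Lagrangian distribution is zero. So spheres with $s$ punctures and $r$ marked points have expected dimension
\[
(m-3)(2-s)+2r-1
\]
modulo translation. For $r\leq1$ only $s\geq2$ occurs. If $r=0$ the dimension is negative, so the differential vanishes. If $r=1$ it is negative for $s\geq3$ and equals one for $s=2$. This forces $\deg\theta+2k=1$.

Thus the non-zero Hamiltonians span a finite-dimensional space of quadratic elements. Each free homotopy class contains at most one closed orbit, and every non-constant curve has a positive puncture. Hence only monomials $p_\gamma q_\gamma$ and $p_\gamma p_{\bar\gamma}$ occur, where $\bar\gamma\neq\gamma$ is the reversed geodesic. All of these monomials Poisson commute with the elements
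\[
p_\gamma q_\gamma-p_{\bar\gamma}q_{\bar\gamma}.
\]
These elements lie in the subalgebra and span an infinite-dimensional space. The quadratic part of the algebra generated by the Hamiltonians is finite-dimensional, so it cannot contain them all.
\end{proof}

\end{document}
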